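\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SJ}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Vreg}{V_{\mathrm{reg}}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{The regulous Nullstellensatz by l'H\^opital's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Nullstellensatz of Fichou, Huisman, Mangolte and Monnier for arbitrary ideals of rational functions of class $\SC^k$ on $\R^n$. L'H\^opital's rule along parallel lines, together with the \L ojasiewicz inequality, identifies all the prime ideals, and the theorem follows. Neither resolution of singularities nor the noetherianity of the regulous topology is used. We then recover that noetherianity and Theorems A and B, and we give a single formula for a regulous equation of any Euclidean closed constructible set.

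\medskip
\noindent\textsc{Titre et r\'esum\'e en fran\c cais.}
\textbf{Le Nullstellensatz r\'egulu par la r\`egle de l'H\^opital.}
La r\`egle de l'H\^opital et l'in\'egalit\'e de \L ojasiewicz permettent de d\'ecrire directement les id\'eaux premiers de fonctions $k$-r\'egulues, d'o\`u une preuve courte du Nullstellensatz. Une formule fournit en outre une \'equation r\'egulue de tout constructible ferm\'e.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hilbert's dictionary between radical ideals and zero sets breaks down over the real numbers. The polynomial $x$ vanishes wherever $x^2+y^2$ does, yet none of its powers is a multiple of $x^2+y^2$, even among regular functions on $\R^2$. Fichou, Huisman, Mangolte and Monnier \cite{FHMM} discovered that the dictionary is restored if one admits every rational function that extends to a function of class $\SC^k$ on $\R^n$, for a fixed natural number $k$. Such functions are called \emph{$k$-regulous}, and they form a ring $\SR^k(\R^n)$. For instance, the obstruction above disappears because
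$$
x^{k+3}=(x^2+y^2)\cdot\frac{x^{k+3}}{x^2+y^2}
$$
is a factorization in $\SR^k(\R^2)$. The main theorem of \cite{FHMM} is the strong Nullstellensatz: for all natural numbers $n$ and $k$ and every ideal $I$ of $\SR^k(\R^n)$,
$$
\I(\Z(I))=\Rad(I).
$$
Here $I$ need not be finitely generated. This matters, since the ring is not noetherian for $n\geq2$.

\medskip
The purpose of this note is to give a simpler proof of this theorem (Theorem~\ref{thm.nss}). It has two steps. First, if $f=p/q$ is continuous, l'H\^opital's rule in one fixed direction computes $f$ at every point of $\R^n$ (Lemma~\ref{lem.hopital}). So on any irreducible algebraic set $V$ there is a relation $bf=a$ with polynomials $a,b$ and $b|_V\neq0$. Second, a prime ideal $P$ contains $bf-a$ when $V$ is the zero set of the polynomials in $P$. Whether $f$ lies in $P$ is then a question about the polynomial $a$, and the answer is that $P$ is the ideal of the nonsingular locus of $V$ (Theorem~\ref{thm.primes}). Intersecting prime ideals gives the Nullstellensatz.

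The other principal results of \cite{FHMM} are proved afterwards, also for all $n$ and $k$. The $k$-regulous topology is noetherian (Theorem~\ref{thm.noeth}). Cartan's Theorems A and B hold on affine $k$-regulous varieties (Theorem~\ref{thm.AB}). Finally, the $k$-regulous closed sets are the Euclidean closed constructible sets (Theorem~\ref{thm.const}): if such a set $F\neq\R^n$ is written in any way as a finite union of nonempty sets $\{a_i=0,\ b_i\neq0\}$, then
$$
\Bigl(1+\sum_i \frac{b_i^{2N}}{a_i^2}\Bigr)^{-M}
$$
is a $k$-regulous equation of $F$ for suitable $N$ and $M$.

\medskip
Continuous rational functions were studied by Kucharz \cite{Ku09} and by Koll\'ar and Nowak \cite{KN}. The earlier proofs of the Nullstellensatz that we know of, for this ring or its analogues, share one plan \cite{FHMM,No,Ku17,CMS}. One shows that zero sets are constructible, then that descending chains of them stop, and one applies the \L ojasiewicz inequality to a single equation of $\Z(I)$. In \cite{FHMM} the first step uses Hironaka's theorem. The lighter route is that of \cite[\S2]{KN}, which restricts the function along a flag of smooth subvarieties, using a discrete valuation ring at each stage, and repeats this on smaller and smaller strata. The second step is a further induction on dimension; see \cite[\S11]{No}, \cite[\S2]{KZ} and \cite[\S2]{Ku17}. Here a limit in one variable replaces the first step, and the Nullstellensatz does not need the second. Likewise, the formula above replaces the induction on dimension in \cite[Th\'eor\`eme~6.4]{FHMM} and \cite[Theorem~3.5]{Ku17}.

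Several ingredients are borrowed. Lemma~\ref{lem.loj} is a slight variant of \cite[Lemme~5.1]{FHMM}, whose case $k=0$ is \cite[Proposition~2.6.4]{BCR}; we include a proof, along the usual lines. The device of applying it to $bf-a$ was used by Fichou, Monnier and Quarez for the substitution property \cite[\S2.2]{FMQ}. The description of the prime ideals is due to \cite[\S6]{FHMM}, where it comes last and depends on the Nullstellensatz; we reverse that order. The one-term expression $1/(1+b^{2N}/a^2)$ occurs in the inductive step of \cite[Th\'eor\`eme~6.4]{FHMM} and of \cite[Theorem~3.5]{Ku17}; our addition is that summing over all the pieces makes the induction unnecessary. Section~\ref{sec.AB} is included for completeness: it adapts the chain argument cited above, and follows \cite[\S5]{FHMM} for the passage to sheaves. No result about regulous functions is assumed anywhere.

\section{Algebraic sets and regulous functions}

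Throughout, $n$ and $k$ are natural numbers (possibly $0$), and $\R[x]=\R[x_1,\dots,x_n]$. Topological terms refer to the Euclidean topology unless we say otherwise. For a real function $f$, we write $\Z(f)$ and $\D(f)$ for the parts of its domain where $f=0$ and $f\neq0$. The common zero set of a family $E$ is $\Z(E)$.

\subsection*{Three classical facts}
Irreducible sets are understood to be nonempty.

\begin{itemize}
\item[(F1)] The ring $\R[x]$ is noetherian. Hence every ideal $J$ of $\R[x]$ contains a polynomial $s$ with $\Z(s)=\Z(J)$, the sum of the squares of finitely many generators.

\item[(F2)] Let $V\subseteq\R^n$ be an irreducible algebraic set. Its nonsingular locus $\Vreg$ is nonempty and Zariski open in $V$, hence Zariski dense. If $b\in\R[x]$ does not vanish identically on $V$, then $\Vreg$ lies in the closure of $V\cap\D(b)$. Indeed, $\Vreg$ is a manifold of dimension $\dim V$, whereas $V\cap\Z(b)$ has smaller dimension \cite[\S\S2.8 and 3.3]{BCR}.

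\item[(F3)] A set defined by a first-order formula over the ordered field $\R$ is semialgebraic \cite[Proposition~2.2.4]{BCR}. A semialgebraic function $\mu\colon[1,\infty)\to\R$ satisfies $|\mu(t)|\leq t^m$ for some integer $m$ and all large $t$ \cite[Proposition~2.6.1]{BCR}.
\end{itemize}

\subsection*{Regulous functions}

\begin{dfn}
Let $\Omega\subseteq\R^n$ be open. A function $f\colon\Omega\to\R$ is \emph{$k$-regulous} if it is of class $\SC^k$ and $qf=p$ on $\Omega$ for some $p,q\in\R[x]$ with $q\neq0$. These functions form a ring $\SR^k(\Omega)$.
\end{dfn}

By continuity, it is enough to have $qf=p$ on a dense subset of $\Omega$. Nonempty Zariski open subsets of $\R^n$ are dense, so the definition agrees with that of \cite{FHMM}. A $k$-regulous function without zeros is a unit. If $\Omega$ is semialgebraic then so is $f$, whose graph is the closure in $\Omega\times\R$ of the graph of $p/q$ over $\Omega\cap\D(q)$.

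We put $A=\SR^k(\R^n)$. For $S\subseteq\R^n$, let $\I(S)$ be the ideal of all $f\in A$ that vanish on $S$. The sets $\Z(I)$, for ideals $I$ of $A$, are the closed sets of the \emph{$k$-regulous topology}.

\section{Restriction and division}

\subsection*{L'H\^opital's rule}

\begin{lem}\label{lem.hopital}
Let $f\in A$. There are polynomials $p_0,\dots,p_d$ and $q_0,\dots,q_d$, with $q_d$ a nonzero constant, such that for all $x\in\R^n$ and $0\leq j\leq d$,
$$
q_0(x)=\dots=q_{j-1}(x)=0\quad\Longrightarrow\quad q_j(x)f(x)=p_j(x).
$$
\end{lem}

\begin{proof}
Write $qf=p$ with $q\neq0$ of degree $d$. Choose $v\in\R^n$ at which the homogeneous part of degree $d$ of $q$ takes a value $c\neq0$, and expand
$$
p(x+tv)=\sum_j p_j(x)t^j,\qquad q(x+tv)=\sum_j q_j(x)t^j.
$$
Then $q_d=c$. If $q_0(x)=\dots=q_{j-1}(x)=0$, then
$$
t^{-j}p(x+tv)=\bigl(q_j(x)+q_{j+1}(x)t+\cdots\bigr)f(x+tv)\longrightarrow q_j(x)f(x)
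$$
as $t\to0$. The left side is a Laurent polynomial in $t$, so a finite limit must be its constant term $p_j(x)$.
\end{proof}

\begin{cor}\label{cor.restr}
Let $f\in A$ and let $V\subseteq\R^n$ be an irreducible algebraic set. There are $a,b\in\R[x]$ with $b|_V\neq0$ and $bf=a$ on $V$. For any such pair,
$$
f\in\I(\Vreg)\iff a|_V=0.
$$
\end{cor}

Here $b|_V\neq0$ means that $b$ is not identically zero on $V$.

\begin{proof}
Take $(a,b)=(p_j,q_j)$, where $j$ is the least index with $q_j|_V\neq0$. Now let $(a,b)$ be any such pair. If $f$ vanishes on $\Vreg$, so does $a$, and $a|_V=0$ by Zariski density. If $a|_V=0$, then $f$ vanishes on $V\cap\D(b)$, hence on $\Vreg$ by continuity and (F2).
\end{proof}

\subsection*{The \L ojasiewicz inequality}

\begin{lem}\label{lem.loj}
Let $\Omega\subseteq\R^n$ be open and semialgebraic, and let $g\colon\Omega\to\R$ and $u\colon\D(g)\to\R$ be continuous semialgebraic functions, both of class $\SC^k$ on $\D(g)$. For all large $N$, the function $w$ equal to $g^Nu$ on $\D(g)$ and to $0$ on $\Z(g)$ is of class $\SC^k$ on $\Omega$.
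\end{lem}

\begin{proof}
Let $k=0$. For $t\geq1$, let $K_t$ be the set of $x\in\Omega$ such that $\|x\|\leq t$, $|g(x)|\geq1/t$, and $\Omega$ contains the open ball of radius $1/t$ about $x$. This is a compact subset of $\D(g)$. Let $\mu(t)$ be the maximum of $|u|$ on $K_t$, or $0$ if $K_t$ is empty. By (F3), $\mu(t)\leq t^m$ for some $m$ and all large $t$. If $x\in\D(g)$ is close enough to a given point of $\Z(g)$, then $t=1/|g(x)|$ is large and $x\in K_t$. Thus $|w(x)|\leq|g(x)|^{N-m}$, and $w$ is continuous for $N>m$.

Let $k\geq1$. On $\D(g)$ we have
$$
\partial_iw=Ng^{N-1}(u\,\partial_ig)+g^N\partial_iu.
$$
Apply the case $k-1$ to the semialgebraic functions $u$, $u\,\partial_ig$ and $\partial_iu$. For large $N$, it shows that $w$ is continuous and that its gradient on $\D(g)$, extended by $0$, is a map $G$ of class $\SC^{k-1}$ on $\Omega$. It remains to check that $w$ has derivative $0$ at each $z\in\Z(g)$. For $x\in\D(g)$ near $z$, let $y$ be the zero of $g$ on the segment $[z,x]$ that is closest to $x$. The mean value theorem on $[y,x]$ gives
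$|w(x)|\leq\|x-z\|\max_{[z,x]}\|G\|=o(\|x-z\|)$.
\end{proof}

\begin{cor}\label{cor.div}
Let $\Omega\subseteq\R^n$ be open and semialgebraic, and let $g\in\SR^k(\Omega)$.
\begin{enumerate}
\item If $u\in\SR^k(\D(g))$, then $g^Nu$, extended by $0$, lies in $\SR^k(\Omega)$ for all large $N$.
\item If $f\in\SR^k(\Omega)$ and $\Z(f)\subseteq\Z(g)$, then $f$ divides $g^N$ in $\SR^k(\Omega)$ for all large $N$.
\end{enumerate}
\end{cor}

\begin{proof}
The extension $w$ is of class $\SC^k$ by Lemma~\ref{lem.loj}. If $qu=p$ on $\D(g)$, then $qw=pg^N$ on $\Omega$, so $w$ is $k$-regulous. For (2), take $u=1/f$.
\end{proof}

\section{Prime ideals and the Nullstellensatz}

\begin{thm}\label{thm.primes}
Let $n$ and $k$ be natural numbers. The map $V\mapsto\I(\Vreg)$ is a bijection from the irreducible algebraic subsets of $\R^n$ to the prime ideals of $\SR^k(\R^n)$.
\end{thm}

\begin{proof}
Let $P$ be a prime ideal of $A$, and put $V=\Z(P\cap\R[x])$. By (F1), $V=\Z(s)$ for some $s\in P$. By Corollary~\ref{cor.div}(2), every element of $\I(V)$ has a power divisible by $s$. Therefore
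$$
\I(V)\subseteq P.
$$
In particular, the polynomials vanishing on $V$ are exactly those of the prime ideal $P\cap\R[x]$, so $V$ is irreducible. Given $f\in A$, take $a,b$ as in Corollary~\ref{cor.restr}. Then $bf-a\in\I(V)\subseteq P$ and $b\notin P$, whence
$$
f\in P\iff a\in P\iff a|_V=0\iff f\in\I(\Vreg).
$$
Thus $P=\I(\Vreg)$.

Conversely, let $V$ be irreducible. The ideal $\I(\Vreg)$ is proper, and it determines $V$ as the zero set of the polynomials it contains. Let $f,f'\notin\I(\Vreg)$, with pairs $(a,b)$ and $(a',b')$ as in Corollary~\ref{cor.restr}. Neither $aa'$ nor $bb'$ is identically zero on $V$, and $bb'ff'=aa'$ on $V$. By the same corollary, $ff'\notin\I(\Vreg)$.
\end{proof}

\begin{thm}[Nullstellensatz]\label{thm.nss}
Let $n$ and $k$ be natural numbers. Every ideal $I$ of $\SR^k(\R^n)$ satisfies
$$
\I(\Z(I))=\Rad(I).
$$
\end{thm}

\begin{proof}
If a prime ideal $P=\I(\Vreg)$ contains $I$, then $\Vreg\subseteq\Z(I)$, so $\I(\Z(I))\subseteq P$. The intersection of all such $P$ is $\Rad(I)$. The other inclusion is clear.
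\end{proof}

\begin{rem}
The finiteness of $k$ enters only through Lemma~\ref{lem.loj}. It is necessary: as noted in \cite[\S5]{FHMM}, the ideal $(x^2+y^2)$ is a counterexample for $k=\infty$.
\end{rem}

\section{Noetherianity and Theorems A and B}\label{sec.AB}

\subsection*{One equation suffices}

\begin{thm}\label{thm.noeth}
Let $n$ and $k$ be natural numbers. Every ideal $I$ of $\SR^k(\R^n)$ contains a function $f$ with $\Z(f)=\Z(I)$, and so with $\Rad(f)=\Rad(I)$. The $k$-regulous topology is noetherian.
\end{thm}

\begin{proof}
Say that $f\in I$ \emph{works} for an algebraic set $V$ if $\Z(f)\cap V\subseteq\Z(I)$. Suppose that nothing works for $\R^n$. By (F1) there is a minimal $V$ for which nothing works. It is nonempty. It is irreducible, because if $f$ and $g$ work for two sets then $f^2+g^2$ works for their union.

If $\Vreg\subseteq\Z(I)$, a function that works for $V\setminus\Vreg$ works for $V$. Otherwise, pick $f\in I\setminus\I(\Vreg)$. Corollary~\ref{cor.restr} gives a polynomial $a$ with $\Z(f)\cap V\subseteq\Z(a)\cap V\subsetneq V$. Some $g$ works for $\Z(a)\cap V$, and then $f^2+g^2$ works for $V$. Both cases are absurd, so some $f\in I$ has $\Z(f)=\Z(I)$. The radicals agree by Theorem~\ref{thm.nss}.

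Given $k$-regulous closed sets $F_1\supseteq F_2\supseteq\cdots$, apply this to $I=\bigcup_i\I(F_i)$. The resulting $f$ lies in some $\I(F_m)$, so $F_m\subseteq\Z(f)=\bigcap_iF_i$.
\end{proof}

\subsection*{Quasi-coherent sheaves}

In this subsection, sheaves are taken for the $k$-regulous topology. Its open sets are the $\D(g)$ with $g\in A$. If $g\neq0$ and $qg=p$ with $q\neq0$, then $\D(g)$ contains the Euclidean dense set $\D(p)$. So a relation $q'f=p'$, with $f$ continuous, spreads from one nonempty member of an open cover to the whole union. Hence $U\mapsto\SR^k(U)$ is a sheaf $\SR^k$.

Let $X\subseteq\R^n$ be a $k$-regulous closed set and $\SJ\subseteq\SR^k$ the sheaf of functions vanishing on $X$. The quotient $\SR^k/\SJ$ is zero off $X$, so it may be viewed as a sheaf $\SO$ on $X$. An \emph{affine $k$-regulous variety} is a space, ringed in $\R$-algebras, that is isomorphic to such a pair $(X,\SO)$. For $U$ open in $X$ and an $\SO(U)$-module $M$, let $\widetilde M$ be the sheaf on $U$ associated with $W\mapsto M\otimes_{\SO(U)}\SO(W)$. An $\SO$-module is \emph{quasi-coherent} if it is locally of this form.

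\begin{thm}[Theorems A and B]\label{thm.AB}
Let $k$ be a natural number and $(X,\SO)$ an affine $k$-regulous variety.
\begin{itemize}
\item[(A)] The functor $M\mapsto\widetilde M$ is an equivalence from $\SO(X)$-modules to quasi-coherent sheaves, with inverse $H^0(X,-)$. In particular, global sections generate every quasi-coherent sheaf.
\item[(B)] If $\SF$ is quasi-coherent, then $H^i(X,\SF)=0$ for all $i>0$.
\end{itemize}
\end{thm}

\begin{proof}
Both statements hold on the spectrum of any commutative ring, by \cite[II, Corollary~5.5]{Ha} and \cite[Th\'eor\`eme~1.3.1]{EGA3}. Sheaves and their cohomology depend only on the lattice of open sets. So it suffices to identify the lattice and the structure sheaf of $X$ with those of $\Spec B$, where $B=A/\I(X)$.

By Theorem~\ref{thm.nss}, the $k$-regulous closed subsets of $\R^n$ correspond to the radical ideals of $A$, hence to the closed subsets of $\Spec A$. This correspondence preserves inclusions in both directions. It matches $X$ with $\Spec B$, and $\D(g)$ with the principal open set defined by $g$.

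The natural map $A_g\to\SR^k(\D(g))$ is surjective by Corollary~\ref{cor.div}(1). It is injective because $h|_{\D(g)}=0$ implies $gh=0$. Moreover $h/g^N$ vanishes on $X\cap\D(g)$ exactly when $gh\in\I(X)$, so $\SJ(\D(g))=\I(X)_g$. Thus $\SR^k$ and $\SJ$ correspond to the sheaves on $\Spec A$ defined by $A$ and $\I(X)$, and $\SO$ corresponds to the structure sheaf of $\Spec B$.
\end{proof}

\section{Regulous closed sets}

A subset of $\R^n$ is \emph{constructible} if it is a finite union of Zariski locally closed sets. By (F1), each of these has the form $\Z(a)\cap\D(b)$ with $a,b\in\R[x]$.

\begin{thm}\label{thm.const}
Let $n$ and $k$ be natural numbers. A set $F\subseteq\R^n$ is closed in the $k$-regulous topology if and only if it is constructible and Euclidean closed.
\end{thm}

\begin{proof}
A $k$-regulous closed set is of the form $\Z(f)$ by Theorem~\ref{thm.noeth}. In the notation of Lemma~\ref{lem.hopital}, the sets $\Z(q_0,\dots,q_{j-1})\cap\D(q_j)$, for $0\leq j\leq d$, partition $\R^n$, and $f=p_j/q_j$ on the $j$-th one. So $\Z(f)$ is constructible, and it is Euclidean closed by continuity.

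Conversely, let $F=\bigcup_{i=1}^m\Z(a_i)\cap\D(b_i)$ be Euclidean closed. We may assume that $F\neq\R^n$ and that every piece is nonempty. Then no $a_i$ is the zero polynomial, since otherwise $F$ would contain the dense set $\D(b_i)$.

On the open semialgebraic set $\Omega=\R^n\setminus F$, every zero of $a_i$ is a zero of $b_i$. By Corollary~\ref{cor.div}(2) there are $N$ and $h_i\in\SR^k(\Omega)$ with $b_i^N=a_ih_i$ on $\Omega$. Put
$$
g=\frac1{1+h_1^2+\dots+h_m^2}\ \text{ on }\Omega,\qquad g=0\ \text{ on }F.
$$
This function is semialgebraic, is of class $\SC^k$ on $\Omega$, and has zero set $F$. On $\D(b_i)$ it satisfies $0\leq g\leq a_i^2/b_i^{2N}$, so it is continuous at every point of $\Z(a_i)\cap\D(b_i)$. Hence $g$ is continuous on $\R^n$. By Lemma~\ref{lem.loj} with $u=1$, some power $f=g^M$, $M\geq1$, is of class $\SC^k$ on $\R^n$. On the dense set $\D(a_1\cdots a_m)\subseteq\Omega$ we have
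$$
f=\Bigl(1+\sum_{i=1}^m\frac{b_i^{2N}}{a_i^2}\Bigr)^{-M}.
$$
Thus $f\in A$ and $\Z(f)=F$.
\end{proof}

\begin{cor}
The $k$-regulous topology of $\R^n$ is the same for all natural numbers $k$. Its irreducible closed sets are the closures, in this topology, of the sets $\Vreg$ with $V$ an irreducible algebraic set.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm.const}. By Theorems~\ref{thm.nss} and~\ref{thm.primes}, the irreducible closed sets are the sets $\Z(\I(\Vreg))$.
\end{proof}

\begin{ex}
Let $C'$ be the plane cubic $x^2+y^2=x^3$ without its isolated point. The set $F=(C'\times\R)\cup\{0\}\subseteq\R^3$ of \cite[\S4]{FHMM} is Euclidean closed and constructible, but not Zariski locally closed. For $k=0$, the proof above applies with $N=2$ and $M=1$ and gives the equation
$$
f=\Bigl(1+\frac{(x^2+y^2)^4}{(x^2+y^2-x^3)^2}+\frac1{(x^2+y^2+z^2)^2}\Bigr)^{-1}.
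$$
On the $z$-axis, $f=z^4/(1+z^4)$ vanishes only at the origin, as required.
\end{ex}

\end{document}
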